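\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Toponogov rigidity in higher codimension]{Chords of submanifolds and Toponogov rigidity in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a complete Riemannian manifold with $\sec_g\geq1$.
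When $n=2$, a theorem of Toponogov says that a single simple closed
geodesic of length $2\pi$ forces $M$ to be the unit sphere. We ask
how large a submanifold has to be in order to determine the metric
of $M$ when $n$ is arbitrary.

We prove that half of the dimension is enough. If $M$ contains an
embedded totally geodesic unit sphere $\Sph^k$ with $2k\geq n$,
then $M$ is isometric to $\Sph^n$, and this bound is sharp. If $M$
contains a totally geodesic projective space of dimension $k$ and
minimal curvature $1$ over a division algebra $\K$, with
$2k\geq n+\dim_\R\K$, then $M$ is isometric to a projective space
over $\K$. The proofs rest on a maximum principle that compares
chords with arcs.

In a smaller range of codimensions, no assumption on the second
fundamental form is needed. In particular, $M$ has constant
curvature if it contains a complete submanifold with $\sec\leq1$
and dimension at least $\frac23n+O(\log n)$. We also prove a version
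for intermediate Ricci curvature, which connects Toponogov's
theorem with the rigidity theorem of Hang and Wang.
\end{abstract}
\maketitle

\section{Introduction}

A lower curvature bound sometimes allows one submanifold to
determine an entire Riemannian metric. The first result of this
kind is due to Toponogov~\cite{To}: on a closed surface with
Gaussian curvature at least $1$, a simple closed geodesic has length
at most $2\pi$, and this length occurs only on the unit sphere.
Hang and Wang~\cite{HW} extended the rigidity statement to
hypersurfaces. They proved that the hemisphere is the only compact
$n$-manifold with $\Ric\geq n-1$ whose boundary is convex and
isometric to the unit sphere $\Sph^{n-1}$. Recently Ge, Lai and
Zhu~\cite{GLZ} showed that, if $\sec\geq1$ and $n\geq4$, convexity
can be traded for the Codazzi equation. They also constructed
counterexamples for $n=3$.

All of these results concern codimension one. There the ambient
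manifold can be cut open along the submanifold, and rigidity becomes
a boundary value problem. The results known to us in higher
codimension require additional information about the ambient space.
Panov and Petrunin~\cite{PP} deduce constant curvature from
$\sec\geq1$ and a totally geodesic unit hemisphere $\Sph^2_+$,
provided that the curvature is already constant on a neighborhood
of it. They point out that this proviso cannot be dropped, because
of $\mathbb CP^2$. Guijarro and Wilhelm~\cite{GW} characterize the
rank one symmetric spaces by a submanifold of focal radius $\pi/2$.
For the opposite bound $\sec\leq1$, Mazet~\cite{Ma} obtains rigidity
from a minimal two-sphere of area $4\pi$ and large Morse index.

We ask for which codimensions the submanifold alone is enough.
The answer is the same for spheres and for projective spaces: it
should have about half the dimension of the ambient manifold.

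All manifolds below are smooth and connected, and $n\geq2$. The
symbol $\cong$ denotes isometry. For
$\K\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$ we put $a=\dim_\R\K$.
The projective space $\K P^m$, with $m\geq2$, and $m=2$ if
$\K=\mathbb O$, carries its symmetric metric of diameter $\pi/2$.
Its minimal sectional curvature is then $1$.

\begin{theoremx}\label{thm:A}
Let $(M^n,g)$ be a complete Riemannian manifold with $\sec_g\geq1$,
and let $N^k\subset M$ be an embedded totally geodesic submanifold.
\begin{enumerate}
\item If $N\cong\Sph^k$ and $2k\geq n$, then $M\cong\Sph^n$.
\item If $N\cong\K P^m$ and $2k\geq n+a$, then $a$ divides $n$ and
$M\cong\K P^{n/a}$.
\end{enumerate}
\end{theoremx}

For $k=1$ and $n=2$, part (1) is Toponogov's rigidity theorem.
Strictly above the middle dimension, the sphere need not be embedded.

\begin{corollary}\label{cor:immersed}
Let $(M^n,g)$ be complete with $\sec_g\geq1$. If there is a totally
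geodesic isometric immersion $\Sph^k\to M$ with $2k>n$, then $M$
has constant curvature $1$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:A}(1) fails for $n=2k+1$. Indeed, the real unit
sphere $\Sph^k\subset\R^{k+1}\subset\mathbb C^{k+1}$ embeds in the
lens space $\Sph^{2k+1}/\mathbb Z_3$, where $\mathbb Z_3$ acts by
scalars. Corollary~\ref{cor:immersed} fails for $n=2k$, as is shown
by $\Sph^k\to\R P^k\subset\mathbb CP^k$. When $a$ divides $n$, the
inequality in Theorem~\ref{thm:A}(2) just says $2k>n$. It cannot be
relaxed to $2k\geq n$, in view of
\[
\R P^m\subset\mathbb CP^m,\qquad
\mathbb CP^m\subset\mathbb HP^m,\qquad
\mathbb HP^2\subset\mathbb OP^2.
\]
We do not know whether $M$ is still locally symmetric when
$N\cong\K P^m$ and $n\leq2k<n+a$.
\end{remark}

In lower codimension the intrinsic metric of $N$ suffices, and
neither convexity nor the Codazzi equation has to be assumed.
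Let $\rho(q)-1$ be the maximal number of pointwise independent
vector fields on $\Sph^{q-1}$, and let
\[
\nu_k=\max\{\nu:0\leq\nu<k,\ \rho(k-\nu)\geq\nu+1\}
\]
be the Ferus number. Adams' theorem~\cite{Ad} gives
$\nu_k\leq2\log_2k+1$, and $\nu_k=0$ if $k$ is a power of two.

\begin{theoremx}\label{thm:B}
Let $(M^n,g)$ be complete with $\sec_g\geq1$, and let $f:N^k\to M$
be an isometric immersion of a complete manifold, of codimension
$p=n-k$. Assume that one of the following holds:
\begin{enumerate}
\item $f$ is an embedding, $N\cong\Sph^k$, and $k\geq3p$;
\item $f$ is an embedding, $N\cong\K P^m$, and $k\geq(2a+1)p+a$;
\item $\sec_N\leq1$ and $k>2p+\nu_k$.
\end{enumerate}
Then $f$ is totally geodesic. Moreover, $M\cong\Sph^n$ in case
\textup{(1)}, $M\cong\K P^{n/a}$ in case \textup{(2)}, and $M$ has
constant curvature $1$ in case \textup{(3)}.
\end{theoremx}

\begin{remark}
For $p=1$, case (1) requires $n\geq4$, which is the range found
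in~\cite{GLZ} for manifolds with boundary. When $M$ is known to be
a round sphere, case (3) follows from the nullity estimates of
Florit~\cite{Fl} and Ferus~\cite{Fe}. The term $\nu_k$ cannot be
omitted: Cartan's isoparametric hypersurface in $\Sph^4$, with
principal curvatures $0,\pm\sqrt3$, has $\sec\leq1$ and
$k=2p+\nu_k$. We do not claim that the bounds in
Theorem~\ref{thm:B} are optimal for every $p$.
\end{remark}

For spheres, the curvature hypothesis can be weakened as the
codimension decreases. For $1\leq j\leq n-1$, we write
$\Ric_j\geq j$ if $\sum_{i=1}^j\sec_g(X,Y_i)\geq j$ for all
orthonormal vectors $X,Y_1,\dots,Y_j$. This means $\sec_g\geq1$ for
$j=1$, and $\Ric_g\geq(n-1)g$ for $j=n-1$.

\begin{theoremx}\label{thm:C}
Let $(M^n,g)$ be complete with $\Ric_j\geq j$, and let $N\subset M$
be an embedded submanifold isometric to $\Sph^k$. Assume that either
\begin{enumerate}
\item $N$ is totally geodesic and $2k\geq n+j-1$; or
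\item $k\geq3(n-k+j-1)$.
\end{enumerate}
Then $M\cong\Sph^n$ and $N$ is a great sphere.
\end{theoremx}

The two ends of the range in part (1) are Theorem~\ref{thm:A}(1),
for $j=1$, and the totally geodesic case of the Hang--Wang theorem,
for $j=k=n-1$.

The three theorems come from one estimate, which says that no path
in $M$ is a shortcut between two points of $N$. Let $d$ and $\ell$
denote the distances between $x,y\in N$ measured in $M$ and in $N$.
The inequality $d\leq\ell$ is trivial. The reverse inequality gives
a lower bound for the diameter of $M$, and the diameter rigidity
theorems then identify $M$.

To prove $d\geq\ell$ for $N\cong\Sph^k$, we study
\[
u=2\sin\frac d2-2\lambda\sin\frac\ell2,\qquad 0<\lambda<1.
\]
The choice is suggested by a spherical lune of angle $\theta$,
where $u$ vanishes on symmetric pairs of boundary points if
$\lambda=\sin(\theta/2)$. At a minimum of $u$, we move the two
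endpoints of the shortest chord in directions whose components
normal to the chord are parallel along it. There are at least
$2k-n+1$ such directions, and in each of them $u$ satisfies a
linear inequality $u''\leq-bu$ with $b>0$. Hence $u$ has no positive
local minimum. Since $d/\ell\to1$ at the diagonal, this leaves no
room for a shortcut. For a projective space we use
$\sin d-\lambda\sin\ell$ instead, and $a$ directions are lost.

Comparing chords with arcs by a maximum principle is an idea of
Huisken~\cite{Hu}, developed further by Andrews and
Bryan~\cite{AB}, in the setting of curve shortening flow. Counting
parallel fields is the method of Frankel~\cite{Fr}. It was used by
Wilking~\cite{W2}, by Kenmotsu and Xia~\cite{KX} for intermediate
Ricci curvature, and by Fang, Mendon\c ca and Rong~\cite{FMR} for
submanifolds that are not totally geodesic. Those works derive
intersection and connectedness theorems from the count. Here it
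yields a sharp metric inequality.

Section~\ref{sec:sphere} establishes the chord comparison for
spheres, and with it Theorems~\ref{thm:A}(1) and~\ref{thm:C}(1).
Section~\ref{sec:projective} treats projective spaces.
In Section~\ref{sec:intrinsic} we control the second fundamental
form by the Gauss equation and prove the remaining statements.

\section{Chord comparison on $\Sph^k$}\label{sec:sphere}

In this section and the next, $M^n$ is complete and $N^k\subset M$
is a compact embedded submanifold with the induced metric and
vector-valued second fundamental form $h$. For $x,y\in N$ put
\[
d=d_M(x,y),\qquad \ell=d_N(x,y).
\]
Since $N$ is smooth, compact and embedded,
\begin{equation}\label{eq:diagonal}
0<d\leq\ell\quad\text{for }x\neq y,\qquad
d/\ell\to1\quad\text{uniformly as }\ell\to0.
\end{equation}
We define the \emph{index} $\iota$ of $N$ to be the largest number
of positive eigenvalues of the form $\langle h(\cdot,\cdot),\xi\rangle$,
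as $\xi$ ranges over all normal vectors of $N$. If $N$ is totally
geodesic, then $\iota=0$.

A \emph{chord} from $x$ to $y$ is a minimizing unit-speed geodesic
$c:[0,d]\to M$ joining these points. Given
$(X,Y)\in T_xN\oplus T_yN$, let $x(s)$ and $y(s)$ be the geodesics
of $N$ with initial velocities $X$ and $Y$, and set
\[
\sigma=\langle X,c'(0)\rangle,\qquad \tau=\langle Y,c'(d)\rangle.
\]
An \emph{upper barrier} for $(X,Y)$ is a smooth function $L$, defined
near $s=0$, such that $L(0)=d$ and $L(s)\geq d_M(x(s),y(s))$.
Working with barriers makes it unnecessary to consider the cut
locus of $M$.

\begin{lemma}\label{lem:chord}
Let $c$ be a chord from $x$ to $y$, with $0<d<\pi$.
\begin{enumerate}
\item Every pair $(X,Y)$ has an upper barrier with $L'(0)=\tau-\sigma$.
\item Suppose that $\Ric_j\geq j$ and that $c$ is tangent to $N$ at
neither endpoint. There is a subspace $E\subset T_xN\oplus T_yN$ with
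\[
\dim E\geq2k-n+1-2\iota
\]
on which
\begin{equation}\label{eq:norm}
\|(X,Y)\|^2:=|X|^2-\sigma^2=|Y|^2-\tau^2
\end{equation}
defines a Euclidean norm. Any $j$ orthonormal pairs $(X_i,Y_i)$ in
$E$ have upper barriers satisfying
\[
L_i'(0)=\tau_i-\sigma_i,\qquad
\sum_{i=1}^jL_i''(0)\leq-2j\tan\frac d2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every vector field $W$ along $c$ with $W(0)=X$ and $W(d)=Y$ is the
variation field of a smooth family of curves joining $x(s)$ to
$y(s)$. Their length is an upper barrier, so (1) follows from the
first variation formula.

For (2), choose subspaces $H_x\subset T_xN$ and $H_y\subset T_yN$,
each of codimension at most $\iota$, such that
\begin{equation}\label{eq:end-signs}
\langle h(X,X),-c'(0)\rangle\leq0\ \text{ on }H_x,\qquad
\langle h(Y,Y),c'(d)\rangle\leq0\ \text{ on }H_y.
\end{equation}
Let $P$ be parallel transport along $c$, and let $E$ be the kernel of
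\[
H_x\oplus H_y\longrightarrow c'(d)^\perp,\qquad
(X,Y)\longmapsto P\bigl(X-\sigma c'(0)\bigr)-\bigl(Y-\tau c'(d)\bigr).
\]
Then $\dim E\geq2(k-\iota)-(n-1)$. Each $(X,Y)\in E$ determines
linearly a parallel field $V\perp c'$ with $V(0)=X-\sigma c'(0)$ and
$V(d)=Y-\tau c'(d)$. Both expressions in \eqref{eq:norm} equal
$|V|^2$. If $V=0$, then $X$ and $Y$ are multiples of $c'$, and they
vanish because $c$ is not tangent to $N$. Thus \eqref{eq:norm} is a
Euclidean norm, and orthonormal pairs give orthonormal fields $V_i$.

Now take
\[
W=\phi V+\Bigl(\sigma+\frac td(\tau-\sigma)\Bigr)c',\qquad
\phi(t)=\frac{\cos(t-d/2)}{\cos(d/2)}.
\]
The component of $W$ along $c'$ does not enter the second variation
of length. For $|V|=1$ we obtain
\[
L''(0)=\int_0^d\bigl(\phi'^2-\phi^2\sec_g(V,c')\bigr)\,dt
+\langle h(Y,Y),c'(d)\rangle-\langle h(X,X),c'(0)\rangle.
\]
The boundary terms are nonpositive by \eqref{eq:end-signs}. Summing
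over $V_1,\dots,V_j$ and using $\phi''=-\phi$, we get
\[
\sum_{i=1}^jL_i''(0)\leq j\int_0^d(\phi'^2-\phi^2)\,dt
=j\,[\phi\phi']_0^d=-2j\tan\frac d2.\qedhere
\]
\end{proof}

The next lemma bounds the second derivative of the model chord
length from below. In it, $\Sph^k$ is regarded as a subset of
$\R^{k+1}$, so that $|x-y|=2\sin(\ell/2)$.

\begin{lemma}\label{lem:model}
Let $x\neq y$ be points of $\Sph^k$. Put $r_0(s)=|x(s)-y(s)|$ and
$e=(y-x)/|y-x|$. At $s=0$ we have $r_0'=\langle e,Y-X\rangle$ and
\[
r_0''\geq-\frac{r_0}2\bigl(|X|^2+|Y|^2\bigr)
+\frac{r_0}4\,\frac{\langle e,X+Y\rangle^2}{\cos^2(\ell/2)},
\]
where the last term is omitted if $\ell=\pi$. The projections of $e$
to $T_x\Sph^k$ and to $T_y\Sph^k$ both have length $\cos(\ell/2)$.
\end{lemma}

\begin{proof}
We have $\langle e,y\rangle=-\langle e,x\rangle=r_0/2=\sin(\ell/2)$,
which gives the last assertion. Let $Z$ be the component of $Y-X$
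orthogonal to $e$. Differentiating twice, and using $x''=-|X|^2x$
and $y''=-|Y|^2y$, we find
\[
r_0''=\langle e,y''-x''\rangle+\frac{|Z|^2}{r_0}
=-\frac{r_0}2\bigl(|X|^2+|Y|^2\bigr)+\frac{|Z|^2}{r_0}.
\]
If $\ell<\pi$, the vector $x+y$ is orthogonal to $e$ and has length
$2\cos(\ell/2)>0$. Since $y-x=r_0e$,
\[
\langle Z,x+y\rangle=\langle Y,x\rangle-\langle X,y\rangle
=-r_0\langle e,X+Y\rangle.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The two lemmas match exactly at a critical point of $u$. This is the
content of the following maximum principle.

\begin{proposition}\label{prop:max}
Suppose that $\Ric_j\geq j$, $N\cong\Sph^k$, and
$2k\geq n+j-1+2\iota$. Let $0<\lambda<1$, and define on $N\times N$
\[
r=2\sin\frac d2,\qquad r_0=2\sin\frac\ell2,\qquad u=r-\lambda r_0.
\]
Then $u$ has no positive local minimum at a pair with $0<d<\pi$.
\end{proposition}

\begin{proof}
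Suppose that $(x,y)$ is such a minimum, and choose a chord $c$ from
$x$ to $y$. If $L$ is an upper barrier for $(X,Y)$, then, since
$d<\pi$, the smooth function
\[
U(s)=2\sin\frac{L(s)}2-\lambda r_0(s)
\]
satisfies $U(s)\geq u(x(s),y(s))\geq U(0)$ for small $s$. Hence
$U'(0)=0$ and $U''(0)\geq0$.

By Lemma~\ref{lem:chord}(1), the first condition reads
$\cos(d/2)(\tau-\sigma)=\lambda\langle e,Y-X\rangle$. As $X$ and $Y$
are arbitrary,
\begin{equation}\label{eq:first-order}
\sigma=\kappa\langle e,X\rangle,\qquad
\tau=\kappa\langle e,Y\rangle,\qquad
\kappa=\frac{\lambda}{\cos(d/2)}.
\end{equation}
Because $d\leq\ell$, we have
\begin{equation}\label{eq:angle}
\kappa\cos\frac\ell2\leq\lambda<1.
\end{equation}
The left-hand side is the length of the projections of $c'(0)$ and
$c'(d)$ to $TN$. Thus $c$ is tangent to $N$ at neither endpoint, and
Lemma~\ref{lem:chord}(2) supplies a space $E$ with $\dim E\geq j$.

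Let $(X,Y)\in E$ have norm one. If $\ell<\pi$, then
\eqref{eq:first-order} and \eqref{eq:angle} give
\[
\frac{\langle e,X+Y\rangle^2}{\cos^2(\ell/2)}\geq(\sigma+\tau)^2.
\]
If $\ell=\pi$, then $\sigma=\tau=0$. In either case,
Lemma~\ref{lem:model} and \eqref{eq:norm} imply
\begin{equation}\label{eq:model-side}
r_0''\geq-r_0\Bigl(1+\frac{\sigma^2+\tau^2}2
-\frac{(\sigma+\tau)^2}4\Bigr)
=-r_0\Bigl(1+\frac{(\tau-\sigma)^2}4\Bigr).
\end{equation}

Choose $j$ orthonormal pairs in $E$, with the barriers $L_i$ of
Lemma~\ref{lem:chord}(2), and put
$b=j+\frac14\sum_i(\tau_i-\sigma_i)^2$. At $s=0$,
\begin{equation}\label{eq:ambient-side}
\sum_i\Bigl(2\sin\frac{L_i}2\Bigr)''
=\cos\frac d2\sum_iL_i''-\frac12\sin\frac d2\sum_i(L_i')^2
\leq-br.
\end{equation}
Combining \eqref{eq:model-side} and \eqref{eq:ambient-side}, we obtain
\[
0\leq\sum_iU_i''(0)\leq-b(r-\lambda r_0)=-bu<0,
\]
which is absurd.
\end{proof}

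\begin{theorem}\label{thm:sphere}
Suppose that $\Ric_j\geq j$, $N\cong\Sph^k$, and
$2k\geq n+j-1+2\iota$. Then $d=\ell$ on $N\times N$. Consequently
$M\cong\Sph^n$ and $N$ is a great sphere.
\end{theorem}

\begin{proof}
Let $\lambda_0=\inf_{x\neq y}r/r_0$, and suppose that $\lambda_0<1$.
By \eqref{eq:diagonal}, there is $\delta\in(0,2)$ such that
\[
\frac r{r_0}\geq\frac{1+\lambda_0}2\qquad\text{whenever }0<r_0\leq\delta.
\]
So the infimum is attained at a pair with $r_0>\delta$, and
$\lambda_0>0$. Choose $\lambda\in(0,\lambda_0)$ with
\[
2(\lambda_0-\lambda)<\frac{1-\lambda_0}2\,\delta,
\]
and minimize $u=r-\lambda r_0$ on the compact set $\{r_0\geq\delta\}$.

The minimum is positive, because $u\geq(\lambda_0-\lambda)r_0$.
Testing at a pair that realizes $\lambda_0$ shows that it is at most
$2(\lambda_0-\lambda)$. On $\{r_0=\delta\}$ we have
$u\geq(1-\lambda_0)\delta/2$. Therefore the minimum is attained in
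the open set $\{r_0>\delta\}$. At the minimum point,
\[
r=u+\lambda r_0\leq2(\lambda_0-\lambda)+2\lambda=2\lambda_0<2,
\]
so $0<d<\pi$. This contradicts Proposition~\ref{prop:max}.

Thus $r\geq r_0$, and $d=\ell$. Minimizing geodesics of $N$ are then
minimizing in $M$. Hence $N$ is totally geodesic and $\diam M\geq\pi$.
Averaging the inequality $\Ric_j\geq j$ gives $\Ric_g\geq(n-1)g$.
By Cheng's maximal diameter theorem~\cite{Ch}, a complete manifold
with these two properties is isometric to $\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}\textup{(1)} and~\ref{thm:C}\textup{(1)}]
Apply Theorem~\ref{thm:sphere} with $\iota=0$. For
Theorem~\ref{thm:A}(1), take $j=1$.
\end{proof}

\section{Rigidity of projective spaces}\label{sec:projective}

For $N\cong\K P^m$ two new features appear: some sectional
curvatures of $N$ exceed $1$ when $a>1$, and the distance $\ell$ has
a large cut locus. We handle the first by discarding some directions
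of variation, and the second by working with $\sin\ell$.

\subsection{The distance function of $\K P^m$}

Represent the points of $\K P^m$ by Hermitian idempotent matrices of
trace one. Then $\cos^2\ell(x,y)=\operatorname{Re}\operatorname{tr}(xy)$.
It follows that $\sin\ell$ is smooth away from the diagonal,
including the pairs with $\ell=\pi/2$.

Let $\gamma:[0,\ell]\to N$ be a minimizing unit-speed geodesic from
$x$ to $y$, and identify the tangent spaces along $\gamma$ by
parallel transport. On $(\gamma')^\perp$, the operator
$R^N(\cdot,\gamma')\gamma'$ is parallel. It has the eigenvalue $4$
with multiplicity $a-1$ and the eigenvalue $1$ with multiplicity
$k-a$. We decompose $X\in T_xN$ and $Y\in T_yN$ accordingly:
\[
X=X_0\gamma'+X_4+X_1,\qquad Y=Y_0\gamma'+Y_4+Y_1.
\]

\begin{lemma}\label{lem:projective-model}
Let $0<\ell\leq\pi/2$. Along $(x(s),y(s))$ we have, at $s=0$,
\[
(\sin\ell)'=\cos\ell\,(Y_0-X_0).
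\]
On the subspace
\[
F=\{(X,Y):X_0=Y_0,\ X_4=-Y_4\},
\]
which has codimension $a$ in $T_xN\oplus T_yN$, we have
\[
(\sin\ell)''\geq-\cos\ell\,\tan\frac\ell2\,\bigl(|X_1|^2+|Y_1|^2\bigr).
\]
\end{lemma}

\begin{proof}
Assume first that $\ell<\pi/2$. Then $\ell$ is smooth near $(x,y)$
and $\ell'=Y_0-X_0$. Its second derivative is the index form of the
normal Jacobi field with end values $X_4+X_1$ and $Y_4+Y_1$. Solving
the Jacobi equation on each eigenspace gives
\begin{align*}
\ell''={}&\frac12\cot\frac\ell2\,|X_1-Y_1|^2
-\frac12\tan\frac\ell2\,|X_1+Y_1|^2\\
&+\cot\ell\,|X_4-Y_4|^2-\tan\ell\,|X_4+Y_4|^2.
\end{align*}
On $F$ we have $\ell'=0$, and the last term vanishes. Dropping the
two nonnegative terms, we get
\[
(\sin\ell)''=\cos\ell\cdot\ell''
\geq-\frac12\cos\ell\,\tan\frac\ell2\,|X_1+Y_1|^2,
\]
which implies the stated inequality.

If $\ell=\pi/2$, apply what has been proved to the pairs
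$(x,\gamma(t))$ and the same parallel vectors, and let
$t\uparrow\pi/2$. Both assertions pass to the limit, since $\sin\ell$
is smooth near $(x,y)$.
\end{proof}

\subsection{Chord comparison}

\begin{proposition}\label{prop:projective}
Suppose that $\sec_g\geq1$, $N\cong\K P^m$, and $2k\geq n+a+2\iota$.
Then $d=\ell$ on $N\times N$.
\end{proposition}

\begin{proof}
Recall that $d\leq\ell\leq\pi/2$. Let
$\lambda=\inf_{x\neq y}\sin d/\sin\ell$, and suppose that
$\lambda<1$. By \eqref{eq:diagonal}, the infimum is positive and is
attained at a pair $(x,y)$ with $x\neq y$. At this pair
\[
\sin d=\lambda\sin\ell,\qquad 0<d<\ell\leq\frac\pi2.
\]
Choose a chord $c$ and a minimizing geodesic $\gamma$ of $N$ from
$x$ to $y$. For every upper barrier $L$, the function
\[
U(s)=\sin L(s)-\lambda\sin\ell(x(s),y(s))
\]
has a local minimum at $s=0$. The equation $U'(0)=0$, for all
$(X,Y)$, gives
\[
\sigma=\mu X_0,\qquad \tau=\mu Y_0,\qquad
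\mu=\frac{\lambda\cos\ell}{\cos d}\in[0,1).
\]
In particular, $c$ is tangent to $N$ at neither endpoint.

Let $E$ be the space of Lemma~\ref{lem:chord}(2), with $j=1$. Since
\[
\dim(E\cap F)\geq2k-n+1-2\iota-a\geq1,
\]
there is a pair $(X,Y)\in E\cap F$ of norm one. It satisfies
\[
|X_1|^2\leq|X|^2-\mu^2X_0^2=1,
\]
and likewise $|Y_1|^2\leq1$. Its barrier has $L'(0)=\mu(Y_0-X_0)=0$
and $L''(0)\leq-2\tan(d/2)$. By Lemma~\ref{lem:projective-model},
\begin{align*}
U''(0)&\leq-2\cos d\,\tan\frac d2+2\lambda\cos\ell\,\tan\frac\ell2\\
&=-2\sin d\,\Bigl(\frac{\cos d}{1+\cos d}
-\frac{\cos\ell}{1+\cos\ell}\Bigr).
\end{align*}
This is negative, because $\cos d>\cos\ell\geq0$, and we have reached
a contradiction. Hence $\lambda=1$ and $d=\ell$.
\end{proof}

\subsection{Identification of the ambient manifold}

We use two known results. The first is Wilking's connectedness
theorem, and the second is the diameter rigidity theorem.

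\begin{theorem}[Wilking {\cite[Theorem~2.1]{W2}}]\label{thm:wilking}
Let $N^k$ be a compact embedded totally geodesic submanifold of a
compact manifold $M^n$ with positive sectional curvature. Then the
inclusion is $(2k-n+1)$-connected. In particular,
$\pi_i(N)\to\pi_i(M)$ is an isomorphism for $i\leq2k-n$.
\end{theorem}

\begin{theorem}[Grove--Shiohama, Gromoll--Grove, Wilking {\cite{GS,GG,W1}}]
\label{thm:diameter}
A complete simply connected manifold with $\sec\geq1$ and
$\diam\geq\pi/2$ is homeomorphic to a sphere or isometric to a
compact rank one symmetric space.
\end{theorem}

\begin{theorem}\label{thm:projective}
Suppose that $\sec_g\geq1$, $N\cong\K P^m$, and $2k\geq n+a+2\iota$.
Then $N$ is totally geodesic and $M\cong\K P^{n/a}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:projective}, $N$ is totally geodesic and
$\diam M\geq\pi/2$. The manifold $M$ is compact by Myers' theorem.
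Since $2k-n\geq a$, Theorem~\ref{thm:wilking} shows that
$\pi_i(N)\to\pi_i(M)$ is an isomorphism for $i\leq a$.

If $a=1$, then $\pi_1(M)=\mathbb Z_2$, and the preimage of $N$ in the
universal cover $\widetilde M$ is an embedded totally geodesic copy
of $\Sph^k$. Theorem~\ref{thm:A}(1) gives $\widetilde M\cong\Sph^n$.
The only free isometric involution of $\Sph^n$ is the antipodal map,
so $M\cong\R P^n$.

If $a\geq2$, then $M$ is $(a-1)$-connected and $\pi_a(M)=\mathbb Z$.
As $a<n$, it is not homeomorphic to a sphere. By
Theorem~\ref{thm:diameter}, $M$ is a complex, quaternionic or
octonionic projective space with a symmetric metric. Its first
nontrivial homotopy group shows that the underlying algebra is $\K$.
Finally, the inequalities $\sec_g\geq1$ and $\diam M\geq\pi/2$
together fix the scale of the metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(2)}]
This is the case $\iota=0$ of Theorem~\ref{thm:projective}.
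\end{proof}

\section{Rigidity without extrinsic assumptions}\label{sec:intrinsic}

Let $N^k\to M^n$ be an isometric immersion of codimension $p=n-k$.
For orthonormal tangent vectors $X,Y$, the Gauss equation reads
\begin{equation}\label{eq:gauss}
\sec_g(X,Y)=\sec_N(X,Y)-\langle h(X,X),h(Y,Y)\rangle+|h(X,Y)|^2.
\end{equation}
We use it in two ways. It bounds the index $\iota$, so that the chord
comparison applies directly. It also forces $h$ to have a large
kernel, which leads to Theorem~\ref{thm:B}(3).

\subsection{Bounds for the index}

The following is a form of Otsuki's lemma~\cite{Ot}, and we include
the classical proof.

\begin{lemma}\label{lem:otsuki}
Let $H\subset T_xN$ be a subspace of dimension at least $p+j$ such
that $h(X,X)\neq0$ for all nonzero $X\in H$. Then there are
orthonormal vectors $X,Y_1,\dots,Y_j\in H$ with
$\sec_g(X,Y_i)<\sec_N(X,Y_i)$ for each $i$.
\end{lemma}

\begin{proof}
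Let $X$ minimize $|h(X,X)|^2$ on the unit sphere of $H$, and put
$\eta=h(X,X)\neq0$. The first order condition is
\[
\langle h(X,Y),\eta\rangle=|\eta|^2\langle X,Y\rangle
\qquad(Y\in H).
\]
Thus the kernel of $h(X,\cdot)|_H$, which has dimension at least $j$,
is orthogonal to $X$. For a unit vector $Y$ in this kernel and
$X_t=\cos t\,X+\sin t\,Y$,
\[
|h(X_t,X_t)|^2=|\eta|^2
+2t^2\bigl(\langle\eta,h(Y,Y)\rangle-|\eta|^2\bigr)+O(t^4).
\]
Minimality gives $\langle\eta,h(Y,Y)\rangle\geq|\eta|^2>0$, and the
claim follows from \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B}\textup{(1)}, \ref{thm:B}\textup{(2)} and~\ref{thm:C}\textup{(2)}]
Let $H\subset T_xN$ be a subspace of dimension $\iota$ on which some
form $\langle h(\cdot,\cdot),\xi\rangle$ is positive definite. Then
$h(X,X)\neq0$ for all nonzero $X\in H$.

Suppose that $N\cong\Sph^k$ and $\Ric_j\geq j$. If $\iota\geq p+j$,
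Lemma~\ref{lem:otsuki} gives $\sum_i\sec_g(X,Y_i)<j$, which is
impossible. So $\iota\leq p+j-1$. When $k\geq3(p+j-1)$, it follows
that
\[
2k\geq k+3(p+j-1)\geq n+j-1+2\iota,
\]
and Theorem~\ref{thm:sphere} applies. This proves
Theorem~\ref{thm:C}(2). Its case $j=1$ is Theorem~\ref{thm:B}(1).

Suppose next that $N\cong\K P^m$ and $\sec_g\geq1$. If
$\K=\mathbb O$, the hypothesis $16\geq17p+8$ forces $p=0$, and there
is nothing to prove. Otherwise we claim that $\iota\leq ap$. If not,
we can choose unit vectors $Z_0,\dots,Z_p\in H$ one after another,
each orthogonal to the $\K$-lines through its predecessors, since
this imposes at most $ap$ linear conditions. Their real span is
totally real, so $\sec_N=1$ on every two-plane in it. Applied to this
span with $j=1$, Lemma~\ref{lem:otsuki} contradicts $\sec_g\geq1$.
This proves the claim. Now $k\geq(2a+1)p+a$ implies
$2k\geq n+a+2\iota$, and Theorem~\ref{thm:projective} gives
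Theorem~\ref{thm:B}(2).
\end{proof}

\subsection{Relative nullity}

Assume from now on that $\sec_N\leq1\leq\sec_g$. The relative
nullity space at $x$ is
\[
\Delta_x=\{T\in T_xN:h(T,\cdot)=0\}.
\]

\begin{theorem}[Florit {\cite{Fl}}]\label{thm:florit}
If an isometric immersion $N^k\to M^{k+p}$ satisfies
$\sec_N(\Pi)\leq\sec_M(\Pi)$ for all two-planes $\Pi\subset T_xN$,
then $\dim\Delta_x\geq k-2p$.
\end{theorem}

Let $\nu=\min_x\dim\Delta_x$, and let $\Omega\subset N$ be the open
set on which this minimum is attained. On $\Omega$, the spaces
$\Delta_x$ form a smooth distribution. When $M$ is a space form, the
classical theory of this distribution rests on the symmetry of
$\nabla h$. That symmetry is not available here, but the curvature
bounds give the part of it that we need.

\begin{lemma}\label{lem:codazzi}
Let $T$ be a local section of $\Delta$ on $\Omega$. For all tangent
vectors $Y,Z$,
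\begin{align}
R^N(Y,T)T&=|T|^2Y-\langle Y,T\rangle T,\label{eq:jacobi}\\
2(\nabla_Th)(Y,Z)&=-h(\nabla_YT,Z)-h(Y,\nabla_ZT).\label{eq:half-codazzi}
\end{align}
Moreover, $\Delta$ is integrable on $\Omega$, and its leaves are
totally geodesic in $N$.
\end{lemma}

\begin{proof}
Put $W(X,Y)Z=R^M(X,Y)Z-\langle Y,Z\rangle X+\langle X,Z\rangle Y$.
Since $\sec_g\geq1$, the symmetric operator $W(\cdot,X)X$ is positive
semidefinite on the tangent space of $M$ for every $X$.

By \eqref{eq:gauss}, $\sec_g=\sec_N$ on each plane tangent to $N$
that contains a nonzero vector of $\Delta$. Both curvatures are
therefore equal to $1$ there, and $\langle W(Y,T)T,Y\rangle=0$ for
all $Y\in TN$. Semidefiniteness now gives
\[
W(Y,T)T=0,\qquad W(T,Y)Y=0.
\]
The first identity and the Gauss equation yield \eqref{eq:jacobi}.
The second says that $R^M(T,Y)Y$ is tangent to $N$. By the Codazzi
equation,
\[
(\nabla_Th)(Y,Y)=(\nabla_Yh)(T,Y)=-h(\nabla_YT,Y),
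\]
and polarization gives \eqref{eq:half-codazzi}.

Finally, let $S$ be another section of $\Delta$, and put $Z=S$ in
\eqref{eq:half-codazzi}. The result is
$2h(Y,\nabla_TS)=h(Y,\nabla_ST)$. Interchanging $S$ and $T$ shows
that $h(Y,\nabla_TS)=0$ for all $Y$. Thus $\nabla_TS\in\Delta$.
\end{proof}

For $T\in\Delta_x$, $x\in\Omega$, the \emph{splitting tensor}
\[
C_T:\Delta_x^\perp\to\Delta_x^\perp,\qquad
C_TX=-(\nabla_XT)^{\Delta^\perp},
\]
is independent of the extension of $T$ to a section of $\Delta$, and
is linear in $T$. We adapt the argument of Ferus~\cite{Fe}, with
\eqref{eq:half-codazzi} in place of the full Codazzi symmetry.

\begin{lemma}\label{lem:splitting}
Suppose that $N$ is complete and $0<\nu<k$. For every $x\in\Omega$
and every unit vector $T\in\Delta_x$, the operator $C_T$ has no real
eigenvalue.
\end{lemma}

\begin{proof}
Let $\gamma:\R\to N$ be the geodesic with $\gamma'(0)=T$, and let
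$[0,t_*)$ be the maximal interval on which it stays in $\Omega$. On
this interval $\gamma$ lies in a leaf, and $\Delta$ and
$\Delta^\perp$ are parallel along it. Trivialize the tangent and
normal bundles along $\gamma$ by parallel transport, and put
$H=\Delta_x^\perp$. The restriction $h_t$ of $h_{\gamma(t)}$ to
$H\times H$ is a smooth function of $t\in\R$.

On $[0,t_*)$, the operator $C=C_{\gamma'}$ satisfies the Riccati
equation of a totally geodesic foliation,
$C'=C^2+R^N(\cdot,\gamma')\gamma'$. By \eqref{eq:jacobi} and
\eqref{eq:half-codazzi},
\begin{equation}\label{eq:transport}
C'=C^2+I,\qquad
h_t'(X,Y)=\tfrac12\bigl(h_t(CX,Y)+h_t(X,CY)\bigr).
\end{equation}
The solution of $J'=-CJ$, $J(0)=I$, is invertible and satisfies
$J''=-J$. Hence
\begin{equation}\label{eq:J}
J(t)=\cos t\,I-\sin t\,C_T,\qquad C=-J'J^{-1}.
\end{equation}

Suppose that $C_T$ has a real eigenvalue. Let $t_1\in(0,\pi)$ be the
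first time at which $\cos t\,I-\sin t\,C_T$ is singular. Then
$t_*\leq t_1$, and \eqref{eq:J} defines $C$ smoothly on $[0,t_1)$.
We claim that $t_*=t_1$. Let $K$ solve $K'=-\frac12CK$, $K(0)=I$, on
$[0,t_1)$. By \eqref{eq:transport},
\[
h_t(KX,KY)=h_0(X,Y)\qquad(0\leq t<t_*).
\]
If $t_*<t_1$, this identity holds also at $t_*$, where $K$ is
invertible. So $h_{t_*}$ has trivial kernel in $H$. By continuity,
the parallel translate of $\Delta_x$ lies in the kernel of
$h_{\gamma(t_*)}$, and it is therefore the whole kernel. Thus
$\gamma(t_*)\in\Omega$, which contradicts the definition of $t_*$.

Choose a nonzero $X\in H$ with $C_TX=\cot t_1\,X$. Then
\[
CX=-\frac{\varphi'}{\varphi}X,\qquad
\varphi(t)=\frac{\sin(t_1-t)}{\sin t_1}.
\]
Choose also a basis $Y_1,\dots,Y_{k-\nu}$ of $H\otimes\mathbb C$ in
which $C_T$ is upper triangular, with diagonal entries $\mu_i$. By
\eqref{eq:J}, $C(t)$ is upper triangular too, with diagonal entries
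$-\psi_i'/\psi_i$, where $\psi_i(t)=\cos t-\mu_i\sin t$. Extend $h_t$
complex bilinearly, and put $z_i(t)=h_t(X,Y_i)$.

Since $X\notin\Delta_x$, there is a least index $i$ with
$z_i(0)\neq0$. The functions $z_l$ with $l<i$ solve a homogeneous
linear system by \eqref{eq:transport}, so they vanish identically on
$[0,t_1)$. Consequently
\[
z_i'=-\frac12\Bigl(\frac{\varphi'}\varphi+\frac{\psi_i'}{\psi_i}\Bigr)z_i,
\qquad\text{and hence}\qquad
|z_i(t)|^2=\frac{|z_i(0)|^2}{|\varphi(t)\psi_i(t)|}.
\]
The right-hand side tends to infinity as $t\uparrow t_1$. This is
impossible, because $h_t$ is smooth on $\R$.
\end{proof}

\subsection{Immersed submanifolds}

The last ingredient removes self-intersections above the middle
dimension.

\begin{theorem}[Fang--Mendon\c ca--Rong {\cite{FMR}}]\label{thm:FMR}
Let $M^n$ be compact and simply connected, with positive sectional
curvature. Every totally geodesic immersion $f:N^k\to M$ of a closed
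connected manifold with $2k>n$ is an embedding.
\end{theorem}

We recall the reason. The space of triples $(x,y,c)$, where $c$ is a
path from $f(x)$ to $f(y)$, is connected. On this space every
critical point of positive energy has index at least
$2k-n+1\geq2$. By Morse theory, the zero set $\{(x,y):f(x)=f(y)\}$ of
the energy is connected. The diagonal is open and closed in this
set, and so coincides with it.

\begin{proof}[Proof of Corollary~\ref{cor:immersed}]
Since $2k>n\geq2$, the sphere $\Sph^k$ is simply connected. Thus the
immersion lifts to the universal cover $\widetilde M$, which is
compact. The lift is an embedding by Theorem~\ref{thm:FMR}, and
Theorem~\ref{thm:A}(1) gives $\widetilde M\cong\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
By Theorem~\ref{thm:florit}, $\nu\geq k-2p>\nu_k\geq0$. Suppose that
$\nu<k$. Fix $x\in\Omega$ and a basis $T_1,\dots,T_\nu$ of
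$\Delta_x$. By Lemma~\ref{lem:splitting} and the linearity of $C_T$
in $T$, the vectors
\[
X,\ C_{T_1}X,\ \dots,\ C_{T_\nu}X
\]
are linearly independent for every nonzero $X\in\Delta_x^\perp$.
Projecting the last $\nu$ of them to $X^\perp$, we obtain $\nu$
pointwise independent vector fields on the unit sphere of
$\Delta_x^\perp$. Hence $\rho(k-\nu)\geq\nu+1$, and so
$\nu\leq\nu_k$, a contradiction.

Therefore $\nu=k$, which means that $f$ is totally geodesic. By
\eqref{eq:gauss}, $N$ has constant curvature $1$. It is complete and
$k\geq2$, so it is covered by $\Sph^k$. Since $k>2p$ implies $2k>n$,
Corollary~\ref{cor:immersed} shows that $M$ has constant
curvature~$1$.
\end{proof}

\end{document}
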